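# Near-Optimal Zero-Delay Coding of Markov Sources Is PSPACE-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A zero-delay code describes each source sample on arrival, using a fixed number of bits. For finite Markov sources, several algorithms are known to approach the optimal distortion, but none is known to do so in time polynomial in the alphabet size $n$. We show that approximating the optimal average distortion is PSPACE-complete. At one bit per sample and under Hamming distortion, it is PSPACE-hard even to distinguish a source that can be reproduced with error rate $n^{-\alpha}$ from one on which every code has error rate at least $1-n^{-\alpha}$, for a constant $\alpha>0$. A similar statement holds for every finite distortion measure and for squared error. Unlimited training does not help: unless PSPACE = MA, some almost perfectly codable sources defeat all codes that use polynomially many gates per sample. Unconditionally, some defeat all decoders with at most $2^{n^\alpha}$ states. The proofs make the encoder play an interactive proof, and turn each lost round into a lasting loss of information.

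## I. Introduction

### A. Zero-Delay Lossy Coding

In zero-delay coding, each sample must be encoded, transmitted and reproduced before the next one arrives. For Markov sources, the form of optimal codes has been understood for forty years. The obstacle has been computing them. We show that this obstacle belongs to the problem itself, and not to the methods used so far.

*Notation.* A measure is a nonnegative function on a finite set. Its total mass is $|\nu|$, inequalities between measures are pointwise, and $\nu T$ is the image of $\nu$ under a Markov kernel $T$. Logarithms are binary unless indicated. PSPACE is the class of problems solvable in polynomial space. MA is the class with polynomial-length certificates that can be checked in randomized polynomial time. We have $\mathrm{NP}\subseteq\mathrm{MA}\subseteq\mathrm{PSPACE}$, and $\mathrm{MA}=\mathrm{PSPACE}$ would collapse the polynomial hierarchy [1].

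The source $\{X_t\}_{t\ge0}$ is an irreducible aperiodic Markov chain on a set $\mathbb X$ of size $n$, with transition matrix $P$ and invariant law $\zeta$. A code $\gamma$ of rate $R=\log M$ consists of maps
$$q_t=\gamma^e_t(X_0,\dots,X_t)\in\{1,\dots,M\},\qquad \hat X_t=\gamma^d_t(q_0,\dots,q_t)\in\hat{\mathbb X}.$$
For a distortion measure $d:\mathbb X\times\hat{\mathbb X}\to[0,1]$, let
$$J(\gamma)=\limsup_{T\to\infty}\frac1T\sum_{t=0}^{T-1}\mathbf E\,d(X_t,\hat X_t),\qquad J^*=\inf_\gamma J(\gamma).$$
The value $J^*$ does not depend on the law of $X_0$ ([2]; see also the Appendix). In all computational statements, $P$ and $d$ are written out in full as tables of rational numbers.

### B. Literature Review

Witsenhausen [3] and Walrand and Varaiya [4] found the structure of optimal finite-horizon codes. By the latter result, the quantizer at time $t$ can be chosen as a function of the decoder's belief about $X_t$. Gaarder and Slepian [5] studied finite-state systems. Wood, Linder and Yüksel [2] proved that stationary belief-based codes are optimal for the average distortion.

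The first design methods with guarantees based on learning are due to Cregg, Linder and Yüksel [6], who apply Q-learning to a quantized belief, and to Cregg, Alajaji and Yüksel [7], who use a sliding window under predictor stability conditions. Both are asymptotically optimal. Their action sets have $M^n$ elements, and their state sets grow rapidly as the approximation is refined. These works leave open whether a fundamentally cheaper method exists.

Two kinds of hardness results are close to ours. The first concerns short problems: a special case of one-shot quantizer design is NP-complete [8], and so are small team problems, which have recently been used to prove hardness of learning to communicate [9]. For fixed $M$, however, the best memoryless quantizer is found in polynomial time by listing all codebooks.

The second concerns partially observed Markov decision processes (POMDPs). Papadimitriou and Tsitsiklis [10] proved PSPACE-completeness for finite horizons, and showed that precomputation is unlikely to help. Lusena, Goldsmith and Mundhenk [11] proved nonapproximability. In those reductions the controller moves the hidden state, which it cannot see. An encoder sees the state and cannot move it. It can also use any channel symbol to disclose what a reduction would like to hide. Moreover, an error costs only one sample. We know of no earlier classification of the complexity of zero-delay coding.

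We borrow several ideas. Keeping one random clause in the hidden state comes from [10], and the underlying game comes from Shamir's theorem [12]. Our potential is a weighted form of Arimoto's conditional entropy of order two [13]. Its behavior under hashing is the collision calculation behind the leftover hash lemma [14].

### C. Contributions

- We prove that approximating $J^*$ is PSPACE-complete at every fixed integer rate. For Hamming distortion the gap is essentially the entire range $[0,1]$ (Theorem 1).
- We extend the hardness to every finite distortion measure and to squared error (Theorem 2 and Corollary 1).
- We prove lower bounds on the codes themselves, however they are designed. One is unconditional (Theorem 3).

Section II states the results. Section III introduces the building blocks of our sources and a potential function for them. Section IV embeds a game in these blocks. Section V proves the main results, and Section VI concludes. The polynomial-space algorithm is in the Appendix.

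## II. The Complexity of Near-Optimal Codes

Except in Theorem 1(a), we fix an integer $R\ge1$ and set $M=2^R$.

**Theorem 1 (Hamming distortion and the upper bound).**

(a) Given $P$, $d$, $M$, and an integer $T$ in unary, $J^*$ can be computed to within $1/T$ in polynomial space.

(b) Let $\hat{\mathbb X}=\mathbb X$ and $d(x,\hat x)=\mathbf 1\{x\ne\hat x\}$. There is $\alpha>0$ such that it is PSPACE-hard to distinguish $J^*\le n^{-\alpha}$ from $J^*\ge1-n^{-\alpha}$. For each fixed $\epsilon\in(0,1/2)$, distinguishing $J^*\le\epsilon$ from $J^*\ge1-\epsilon$ is PSPACE-complete.

Now fix finite sets $\mathbb A$ and $\hat{\mathbb X}$, a distribution $p$ on $\mathbb A$, and a rational distortion measure $\rho:\mathbb A\times\hat{\mathbb X}\to[0,1]$ with $\min_{\hat x}\rho(a,\hat x)=0$ for every $a$. Let $D_p(R)$ be the Shannon distortion-rate function of the i.i.d. source with law $p$. A *labeled source* is a Markov source with a map $\varphi:\mathbb X\to\mathbb A$ and distortion $d(x,\hat x)=\rho(\varphi(x),\hat x)$.

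**Theorem 2 (Every distortion measure).** Let $0<\epsilon<D_p(R)/2$. For labeled sources, distinguishing $J^*\le\epsilon$ from $J^*\ge D_p(R)-\epsilon$ is PSPACE-complete. This holds even if the stationary law of $\varphi(X_t)$ is promised to be within $\epsilon$ of $p$ in total variation.

**Corollary 1 (Squared error).** Let $0<\epsilon<2^{-2R}/(4\pi e)$. For sources with rational alphabet $\mathbb X\subset[0,1]$, squared error and arbitrary real reproductions, it is PSPACE-hard to distinguish
$$J^*\le\epsilon\qquad\text{from}\qquad J^*\ge\frac{2^{-2R}}{2\pi e}-\epsilon .$$
This holds even for sources on which the memoryless uniform quantizer has distortion at most $2^{-2R}/12+\epsilon$.

Thus it is hard to tell whether the best code gains an arbitrarily large amount over the uniform quantizer, or at most about $10\log_{10}(\pi e/6)=1.53$ dB.

A code *uses $G$ gates per sample* if the encoder and decoder each keep at most $G$ bits of memory and perform each step with a Boolean circuit of at most $G$ gates. A decoder *has $S$ states* if its output and next state are functions of the current channel symbol and a state with $S$ possible values. In both definitions the maps may vary arbitrarily with time.

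**Theorem 3 (Complexity of the codes).** Consider Hamming distortion.

(a) Let $\epsilon\in(0,1/2)$ and let $G$ be a polynomial. Unless PSPACE = MA, there are infinitely many sources with $J^*\le\epsilon$ on which every code using $G(n)$ gates per sample has $J>1-\epsilon$.

(b) There is $\alpha>0$ such that, for infinitely many $n$, some $n$-state source has $J^*\le n^{-\alpha}$, while every code whose decoder has at most $2^{n^\alpha}$ states has $J\ge1-n^{-\alpha}$.

*Remarks:*

(i) Part (a) places no limit on training. It covers lookup tables, polynomial-precision belief recursions and neural networks, as long as they have polynomial size.

(ii) Part (b) places no limit on the encoder. It implies that sliding-window decoders can need windows of length $n^{\Omega(1)}$ to achieve any nontrivial distortion.

## III. Staged Sources

Our sources maintain a *key*, which is a running hash of a stream of outputs. The channel will have exactly enough room to keep the decoder informed of the key, provided the encoder wins a certain game. This section develops the tool that measures how far the decoder falls behind otherwise.

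### A. Potentials

**Definition 1.** A *potential* on a finite set $\mathcal H$ is a function of measures on $\mathcal H$ of the form
$$V(\nu)=\max_{Q\in\mathcal Q}\sum_{h,h'}\nu(h)\nu(h')Q(h,h'),$$
where $\mathcal Q$ is a finite nonempty set of matrices with entries in $[3/4,5/4]$.

A potential is homogeneous of degree two and satisfies $\frac34|\nu|^2\le V(\nu)\le\frac54|\nu|^2$. Finite maxima and averages of potentials are potentials. So is $\nu\mapsto V(\nu T)$ for any Markov kernel $T$. The *trivial* potential is $|\nu|^2$.

**Lemma 1.** Let $V$ be a potential.

(i) If $\nu'\le\nu$ and $\nu\neq0$, then $V(\nu')\le|\nu'|\,V(\nu)/|\nu|$.

(ii) $\sum_iV(\nu_i)\le V\big(\sum_i\nu_i\big)\le\sum_iV(\nu_i)+\frac54\sum_{i\ne j}|\nu_i||\nu_j|$.

*Proof.* For (i), normalize $|\nu|=1$ and put $a=|\nu'|$. The measure $\nu\otimes\nu-\nu'\otimes\nu'$ is nonnegative and has mass $1-a^2$. Using a matrix that attains $V(\nu')$, we get $V(\nu)\ge V(\nu')+\frac34(1-a^2)$. Hence
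$$aV(\nu)-V(\nu')\ge(1-a)\Big[\tfrac34a(1+a)-\tfrac54a^2\Big]\ge0.$$
The first inequality in (ii) follows by summing (i). For the second, expand a form that attains $V(\sum_i\nu_i)$. ∎

### B. Stages

Let $\mathbb E$ be a finite field of size $E=M^e$. A *stage* has two parameters $K$ and $L$, both powers of $M$. It starts with a key $\kappa=(\kappa_1,\kappa_2)\in\mathbb E^2$ and a *register* $h$ in a finite set, and has two phases.

1. The first phase lasts $\log_MK$ samples. At its beginning the source draws a uniform element $f$ of a finite set. If $K=1$, this phase and $f$ are absent.
2. The second phase lasts $\log_M(LE)$ samples. At its beginning the source draws an *output* $Z$ and a new register $h'$ from a kernel that depends only on $(h,f)$. It also draws a uniform *seed* $s\in\mathbb E$.

All draws use fresh randomness. The possible outputs are identified with distinct elements of $\mathbb E$, and the new key is
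$$\kappa'=(s,\ \kappa_1+s\kappa_2+s^2Z).\tag{1}$$
The source state shows $\kappa$, $h$ and everything drawn so far in the stage. The encoder can therefore send one of $K$ messages after seeing $f$, and then one of $LE$ messages after seeing $Z$, $h'$ and $s$.

For a measure $m$ on pairs $(h,f)$, define
$$m^z(h')=\sum_{h,f}m(h,f)\Pr(Z=z,h'\mid h,f).$$

**Definition 2.** A stage *carries* the potential $V$ to the potential $V'$ *with error* $\varepsilon$ if, for all $\nu\ne0$ and all $m\le\nu\otimes\mathrm{Unif}$,
$$L\sum_zV'(m^z)\le(1+\varepsilon)\frac{|m|\,V(\nu)}{K|\nu|}+\varepsilon|m|^2.\tag{2}$$

For a measure $w$ on pairs $(\kappa,h)$, put $\|w\|_V=\big(\sum_\kappa V(w(\kappa,\cdot))\big)^{1/2}$. For a random variable $Y$, let $w_y(\kappa,h)$ be the probability that $Y=y$ and the current key and register are $(\kappa,h)$. Define
$$\Psi_V(Y)=\sum_y\|w_y\|_V .$$
We write $\Phi(Y)$ when $V$ is trivial. Always $\Psi_V(Y)\le\sqrt{5/4}$ and $\Phi(Y)\le1$. Since a maximum is at most a Euclidean norm, the probability of guessing the key from $Y$ is at most $\Phi(Y)$.

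**Lemma 2.** Suppose a stage carries $V$ to $V'$ with error $\varepsilon$. Let $Y$ be a function of the source history before the stage, and let $Y'$ consist of $Y$ and the channel symbols sent during the stage. For every encoder,
$$\Psi_{V'}(Y')\le\sqrt{1+\varepsilon}\,\Psi_V(Y)+\sqrt{\varepsilon+3L/E},$$
where the left side refers to the new key and register.

*Proof.* Fix $y$ and a first-phase message $q$. Put $\nu_\kappa=w_y(\kappa,\cdot)$. Let $m_\kappa(h,f)$ be the joint probability of $y,q,\kappa,h,f$, and put $\mu=\sum_\kappa|m_\kappa|$. Then $m_\kappa\le\nu_\kappa\otimes\mathrm{Unif}$ and $\sum_q|m_\kappa|=|\nu_\kappa|$.

The second-phase randomness is independent of $q$. On the event $(y,q)$, the new key and register therefore have the measure
$$\tilde w\big((s,b),\cdot\big)=\frac1E\sum_{(\kappa,z):\ \kappa_1+s\kappa_2+s^2z=b}m_\kappa^z .$$
Two distinct pairs $(\kappa,z)$ give the same $b$ for at most two seeds. By Lemma 1(ii),
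$$\|\tilde w\|_{V'}^2\le\frac1E\Big[\sum_{\kappa,z}V'(m_\kappa^z)+\frac{5}{2E}\mu^2\Big].$$

The second-phase message splits $\tilde w$ into at most $LE$ measures. By Lemma 1(ii), their squared norms add up to at most $\|\tilde w\|_{V'}^2$. By the Cauchy–Schwarz inequality and (2), their norms add up to at most
$$\sqrt{LE}\,\|\tilde w\|_{V'}\le\Big[\frac{1+\varepsilon}{K}\sum_{\kappa:\,\nu_\kappa\ne0}|m_\kappa|\frac{V(\nu_\kappa)}{|\nu_\kappa|}\Big]^{1/2}+\mu\sqrt{\varepsilon+3L/E}.$$
Sum over the $K$ values of $q$, using Cauchy–Schwarz again. The result is at most $\sqrt{1+\varepsilon}\,\|w_y\|_V+\Pr(Y=y)\sqrt{\varepsilon+3L/E}$. Now sum over $y$. ∎

Call a stage *public* if $K=1$, the output $Z$ is uniform on $L$ values independently of $h$, and the register is then updated by a kernel $T_Z$.

**Lemma 3.** A public stage carries $V(\nu)=\frac1L\sum_zV'(\nu T_z)$ to $V'$ with error $0$.

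*Proof.* Here $m^z=mT_z/L$, so the left side of (2) equals $V(m)$. Apply Lemma 1(i). ∎

## IV. A Game Played by the Encoder

### A. The Game and Its Stages

A *game* is a formula in conjunctive normal form with $k$ variables and $C$ clauses, each on three distinct variables. Every variable is marked as a *coin* or a *choice*. Values are assigned in the order $1,\dots,k$. Coins are independent fair bits, and a player sets each choice knowing all earlier values.

**Proposition 1 (Shamir [12]).** It is PSPACE-hard to distinguish the following cases.

- (Y) Some strategy satisfies the formula with probability one.
- (N) Every strategy satisfies it with probability at most $1/2$.

Indeed, the interactive proof for PSPACE has public coins and perfect completeness (see [1, Ch. 8]). Its messages become the variables, and the verifier's final computation is encoded by clauses with auxiliary choice variables placed last. By repeating clauses, we may assume that $C$ is a power of $M$.

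Put
$$\delta=\frac1{CM^8},\qquad g=\frac{\delta}{8C}.$$
Let $\mathbb F$ be a field whose size $F\ge C^2M^{14}$ is a power of $M$, and assume $E\ge F^4$. Let $\Gamma$ be the set of maps $\{0,1\}^3\to\mathbb Z_M$, so that $|\Gamma|=M^8$.

The register holds one clause $c$. For each variable $i$ of $c$ and each $j\in\{0,1\}$, it also holds a *slot* $\beta_{i,j}\in\Gamma$. Let $\mu_0$ be the law under which $c$ is uniform and all slots are zero. The kernel $T_{i,j,\beta}$ does nothing unless $i$ occurs in $c$. In that case it writes $\beta$ in slot $(i,j)$ and a fresh uniform element of $\Gamma$ in slot $(i,1-j)$.

A *round* draws a fresh register from $\mu_0$, runs one stage for each variable in order, and ends with a test stage.

**Coin stage for variable $i$.** This is a public stage with $L=M^9$. Its output is a uniform pair $(\omega,\beta)\in\mathbb Z_M\times\Gamma$. The value of the coin is $j=\omega\bmod2$, and the register is updated by $T_{i,j,\beta}$.

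**Choice stage for variable $i$.** Here $K=F^2$ and $L=F^3$. In the first phase the source draws two independent uniform affine maps $f_j(\sigma)=u_j+v_j\sigma$ on $\mathbb F$, for $j=0,1$. In the second phase it draws independent uniform $\sigma_0,\sigma_1\in\mathbb F$ and outputs
$$Z=\big(\sigma_0,\sigma_1,f_0(\sigma_0),f_1(\sigma_1)\big).$$
Let $\beta(f_j)\in\Gamma$ be given by the first eight $M$-ary digits of $v_j$. If $i$ occurs in $c$, slots $(i,0)$ and $(i,1)$ receive $\beta(f_0)$ and $\beta(f_1)$.

**Test stage.** Here $K=1$ and $L=CM^6/\delta$. Let $i_1,i_2,i_3$ be the variables of $c$. For each of the seven assignments $a\in\{0,1\}^3$ that satisfy $c$, put
$$\xi_a=\beta_{i_1,a_1}(a)+\beta_{i_2,a_2}(a)+\beta_{i_3,a_3}(a)\in\mathbb Z_M,$$
and let $\xi(h)=(c,(\xi_a)_a)$. The source draws $\omega$ uniformly from $\{1,\dots,1/\delta\}$. If $\omega=1$, it outputs $(\omega,\xi(h))$. Otherwise it outputs $\omega$ and a uniform dummy variable with $CM^6$ values. The register is then erased.

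Every stage has $L\le F^3$ and at most $F^4$ possible outputs.

In a choice stage there is room to send one affine map, and later room for only one of the two values. To keep up, the encoder must commit to $f_0$ or $f_1$, and this commitment is its move. The encoder sees $c$ and might adapt its moves to it. We make the test rare so that such adaptation costs more than it gains.

### B. The Choice Stage

**Lemma 4.** For every potential $V'$, the choice stage for variable $i$ carries
$$V(\nu)=\max_{j\in\{0,1\},\ \beta\in\Gamma}V'(\nu T_{i,j,\beta})$$
to $V'$ with error $12/F$.

*Proof.* Normalize $|\nu|=1$ and let $m\le\nu\otimes\mathrm{Unif}$. Write $m(f)=\sum_hm(h,f)$, so that $m(f)\le F^{-4}$.

For $\sigma,b\in\mathbb F^2$, restrict $m$ to the pairs $f$ with $f_0(\sigma_0)=b_0$ and $f_1(\sigma_1)=b_1$, and then update the register. Call the resulting measure on registers $m^{\sigma,b}$. Since $m^{(\sigma,b)}=F^{-2}m^{\sigma,b}$, the left side of (2) equals
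$$F\ \mathbf E_\sigma\sum_bV'(m^{\sigma,b}).\tag{3}$$

View the pairs $f=(f_0,f_1)$ as an $F^2\times F^2$ array. A *line* is a row or a column, that is, a set on which one $f_j$ is fixed. Call a line $\ell$ *heavy* if $m(\ell)\ge F^{-3}$. Since $\sum_\ell m(\ell)=2|m|$, there are at most $2|m|F^3$ heavy lines.

Assign each point that lies on a heavy line to one such line, and leave the other points unassigned. Let $m_\ell$ be the part of $m$ assigned to $\ell$. By Lemma 1(ii), expression (3) is at most $A_1+\frac54A_2$, where
$$A_1=F\,\mathbf E_\sigma\sum_{\ell,b}V'(m_\ell^{\sigma,b}),$$
$$A_2=F\sum_{(f,f')}m(f)m(f')\Pr\big(f_j(\sigma_j)=f'_j(\sigma_j)\text{ for }j=0,1\big).$$
The last sum runs over ordered pairs that are not assigned to a common line. It includes the pairs $f=f'$ of unassigned points.

*Bound on $A_1$.* Suppose $\ell$ fixes $f_j$, and put $\beta=\beta(f_j)$. Conditioning on the value of $f_{1-j}(\sigma_{1-j})$ leaves the slope $v_{1-j}$ uniform. Hence
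$$m_\ell^{\sigma,b}\le F^{-3}\,\nu T_{i,j,\beta}.$$
Lemma 1(i) gives $V'(m_\ell^{\sigma,b})\le|m_\ell^{\sigma,b}|F^{-3}V(\nu)$. Summing, $A_1\le|m|V(\nu)/F^2$.

*Bound on $A_2$.* Distinct affine maps agree at a random point with probability at most $1/F$. So $F$ times the probability in $A_2$ is at most $1/F$, $1$ or $F$, according to whether $f$ and $f'$ share no line, share exactly one line, or coincide. There are four kinds of pairs.

- Pairs sharing no line contribute at most $|m|^2/F$.
- Equal pairs contribute at most $F\sum_fm(f)^2\le|m|F^{-3}$.
- Distinct pairs on a line that is not heavy contribute at most $\sum_{\ell\text{ not heavy}}m(\ell)^2\le2|m|F^{-3}$.
- For distinct pairs on a heavy line $\ell$, at least one point is assigned to another heavy line. Such crossing points of $\ell$ have total mass at most $2|m|F^3\cdot F^{-4}$. These pairs contribute at most $\sum_\ell2m(\ell)\cdot2|m|/F\le8|m|^2/F$.

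Thus $A_2\le9|m|^2/F+3|m|F^{-3}$. Since $V(\nu)\ge3/4$,
$$A_1+\tfrac54A_2\le\Big(1+\frac5F\Big)\frac{|m|V(\nu)}{F^2}+\frac{12}F|m|^2 .\qquad\blacksquare$$

### C. One Round

**Proposition 2.**

(i) In case (Y), there is a code for a round under which the decoder learns the output and the seed of each stage by the end of that stage.

(ii) In case (N), let $Y$ be a function of the source history before a round, and let $Y'$ consist of $Y$ and the channel symbols of the round. For every encoder,
$$\Phi(Y')\le(1-g)\Phi(Y)+\frac{5(k+1)}{\sqrt F}.\tag{4}$$

*Proof.* (i) The encoder and decoder follow a winning strategy. Each seed is sent in full, which leaves $L$ possible second-phase messages.

In a coin stage the encoder sends $Z$. In a choice stage where the strategy prescribes $j$, it first sends $f_j$, and then sends $\sigma_0$, $\sigma_1$ and $f_{1-j}(\sigma_{1-j})$. In both cases the decoder learns $Z$. It also learns the element written in slot $(i,j)$ if $i$ occurs in $c$, where $j$ is the value of variable $i$.

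In the test stage the encoder sends $\omega$. If $\omega\ne1$, it sends the dummy variable. If $\omega=1$, let $a^*$ be the restriction of the play to $c$, which satisfies $c$. The encoder sends $c$ and the six symbols $\xi_a$ with $a\ne a^*$. The decoder computes $\xi_{a^*}$ from the slots it knows.

(ii) Write $\nu(\xi)$ for the mass of the registers with $\xi(h)=\xi$, and define
$$V_{k+1}(\nu)=(1-\delta)|\nu|^2+\delta CM^6\sum_\xi\nu(\xi)^2 .$$
This is a potential, because $\delta\le1/4$ and $\delta CM^6\le1/4$. For the test stage,
$$L\sum_z|m^z|^2=\frac{CM^6}{\delta}\,\delta^2\Big[\sum_\xi m(\xi)^2+\Big(\frac1\delta-1\Big)\frac{|m|^2}{CM^6}\Big]=V_{k+1}(m).$$
By Lemma 1(i), the test stage carries $V_{k+1}$ to the trivial potential with error $0$.

Define $V_k,\dots,V_1$ backwards. Let $V_i(\nu)$ be the average of $V_{i+1}(\nu T_{i,j,\beta})$ over $(j,\beta)$ if $i$ is a coin, and the maximum if $i$ is a choice. By Lemmas 3 and 4, stage $i$ carries $V_i$ to $V_{i+1}$ with error at most $12/F$.

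We have $3L/E\le3/F$ and $\Psi_V\le\sqrt{5/4}$. By Lemma 2, each stage increases $\Psi$ by at most $7/F+\sqrt{15/F}\le5/\sqrt F$. At the start of the round, the register has law $\mu_0$ and is independent of $Y$ and the key. Therefore
$$\Phi(Y')\le\sqrt{V_1(\mu_0)}\,\Phi(Y)+\frac{5(k+1)}{\sqrt F}.\tag{5}$$

It remains to bound $V_1(\mu_0)$. Fix values $j_1,\dots,j_k$ and elements $\beta_1,\dots,\beta_k$, and let $\mu=\mu_0T_{1,j_1,\beta_1}\cdots T_{k,j_k,\beta_k}$. Under $\mu$ the clause $c$ is uniform. Given $c$, let $a^*$ be the restriction of $(j_i)$ to $c$.

For $a\ne a^*$, the sum $\xi_a$ contains coordinate $a$ of a uniformly filled slot, and that coordinate occurs in no other sum. So these $\xi_a$ are independent and uniform. If $a^*$ satisfies $c$, then $\xi_{a^*}$ is constant. Thus $(\xi_a)_a$ is uniform on $M^6$ values when $c$ is satisfied, and on $M^7$ values otherwise. It follows that
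$$V_{k+1}(\mu)=1-\delta\Big(1-\frac1M\Big)\frac{\#\{\text{violated clauses}\}}{C}.$$

This payoff does not depend on the $\beta_i$. By backward induction, $V_1(\mu_0)$ is its largest expectation over the player's strategies. In case (N), some clause is violated with probability at least $1/2$. Hence $V_1(\mu_0)\le1-\delta/(4C)=1-2g$, and (5) gives (4). ∎

## V. Proofs of Main Results

### A. The Source

Given a game, let $N$ be the least power of two exceeding $k$, $C$ and a large constant that may depend on the fixed parameters of the theorems. Put
$$r=\lceil g^{-1}\ln(3N^2)\rceil,\qquad B=N\big(3r(k+1)+2\big).$$
Let $F$ be the least power of $M$ with $\sqrt F\ge15(k+1)N^2/g$. Let $E=M^e$, where $e$ is the least multiple of an integer $W$ for which
$$E\ge\max\{F^4,\ 27B^2N^4\}.$$
We take $W=1$, except in the proof of Theorem 2, where $W\le\log N$. For fixed $M$, the numbers $r,B,F,E$ are bounded by polynomials in $N$, and the assumptions of Section IV hold.

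An *episode* starts with key $(0,0)$ and runs $r$ rounds, followed by $B$ *scoring stages*. A scoring stage has $K=L=1$, output $0$ and no register. Its seed is revealed gradually, one $M$-ary digit per sample. Lemmas 2 and 3 still apply, since this only restricts the encoder.

The source state consists of the position within the episode and the data shown by the current stage. At the $i$th sample of a scoring stage, the state is exactly the position, the key, and the first $i$ digits of the seed.

There are two further states, *idle* and *start*. From *idle*, and from the end of an episode, the chain moves to each of them with probability $1/2$. From *start* it begins a new episode. We keep only the states reachable from *idle*. The resulting chain is irreducible and aperiodic, and
$$N\le n\le N^{A}\tag{6}$$
for a constant $A$ depending only on the fixed parameters. Its transition matrix can be written down in polynomial time.

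Every stage lasts at most $\log_M(F^5E)\le3e$ samples, and on average two samples separate consecutive episodes. The long-run fraction of non-scoring samples is therefore at most
$$\frac{3er(k+1)+2}{Be}=\frac1N.\tag{7}$$

*Upper bounds.* Suppose the decoder can learn all outputs and seeds in every round. Start the chain at *idle*, which does not affect $J^*$. Between episodes the encoder reports whether the state is *start*. The decoder follows the key using (1). In scoring stages the encoder sends each new digit. The decoder then knows the state at every scoring sample, so $J^*\le1/N$ for all the distortion measures in Theorems 1–3.

*Lower bounds.* Condition on the source history up to a visit to *start*. Any code then restricts to a deterministic code for the next episode, whose randomness is independent of that history. Suppose every such restriction has expected distortion at least $D$ per scoring sample. Then (7) and the elementary renewal theorem give
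$$J\ge(1-1/N)D.\tag{8}$$
It therefore suffices to study a single episode.

**Lemma 5.** Let $Y_j$, for $0\le j\le r$, be a function of the source history up to the end of round $j$. Suppose (4) holds for each pair $(Y,Y')=(Y_j,Y_{j+1})$. Fix a scoring stage and $0\le i\le e$. Let $U$ consist of the key of this stage and the first $i$ digits of its seed. Let $Y$ consist of $Y_r$ and all later channel symbols through the $i$th sample of this stage. Then
$$\sum_y\max_u\Pr(U=u,Y=y)\le N^{-2}.$$

*Proof.* Iterating (4) gives
$$\Phi(Y_r)\le(1-g)^r+\frac{5(k+1)}{g\sqrt F}\le\frac{2}{3N^2}.$$
By Lemmas 2 and 3, the scoring stages add at most $B\sqrt{3/E}\le1/(3N^2)$ to $\Phi$. So at the beginning of the stage, the key can be guessed with probability at most $N^{-2}$.

The next $i$ digits are independent and uniform. For each of the $M^i$ continuations of the channel symbols, the probability that the corresponding guess of $U$ is correct is at most $M^{-i}$ times the largest mass of a key. Summing gives the claim. ∎

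### B. Proof of Theorem 1

Part (a) is proved in the Appendix. For (b), apply the construction to a game from Proposition 1.

In case (Y), Proposition 2(i) gives $J^*\le1/N$. In case (N), let $Y_j$ consist of all channel symbols of the first $j$ rounds. By Proposition 2(ii) and Lemma 5, each scoring sample is reproduced correctly with probability at most $N^{-2}$. By (8), $J^*\ge1-2/N$.

With $\alpha=1/(2A)$, (6) gives $2/N\le n^{-\alpha}$. For fixed $\epsilon$, take $N\ge2/\epsilon$. Membership in PSPACE follows from (a). ∎

### C. Proofs of Theorem 2 and Corollary 1

We use the extractor of Guruswami, Umans and Vadhan [15].

**Proposition 3 [15].** For integers $\theta\le\ell$ and $\eta>0$, there is a polynomial-time computable map $\mathrm{Ext}$ with an $\ell$-bit input, a seed of $O(\log\ell+\log(1/\eta))$ bits, and at least $\theta/2$ output bits, with the following property. If the input takes each value with probability at most $2^{-\theta}$, and the seed is uniform and independent of it, then the output is within $\eta$ of uniform in total variation.

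*Proof of Theorem 2.* Let $\eta=\epsilon/4$. Choose $p'$ within $\eta$ of $p$ in total variation, with all probabilities multiples of $2^{-\lambda}$ for a constant $\lambda\ge1$. Put
$$W_0=\lceil\sqrt{\log N}\rceil,\qquad W_1=\lfloor(\log N)/(2\lambda)\rfloor,\qquad W=W_0+W_1 .$$
Divide each scoring stage into windows of $W$ samples.

For a given window, let $U$ consist of the key and the seed digits revealed before the window. Pad it to $3eR=O(\log N)$ bits. Apply Proposition 3 to $U$ with $\theta=\log N$, taking the extractor's seed from the first $W_0$ digits of the window. These suffice for large $N$, because only $O(\log\log N)$ bits are needed.

Cut the output into $W_1$ blocks of $\lambda$ bits. Convert each block to a letter of $\mathbb A$ by a fixed map that takes the uniform law to $p'$. Use these letters as the labels of the last $W_1$ samples of the window. Each is a function of the current source state. Label all other states arbitrarily. By (7), the long-run fraction of samples with extractor labels tends to one as $N\to\infty$.

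The first component of the key is uniform on $\mathbb E$, and $E\ge N$. So each extractor label has law within $\eta$ of $p'$. For large $N$, the stationary label law is therefore within $\epsilon$ of $p$. In case (Y), we have $J^*\le1/N\le\epsilon$.

In case (N), let $Y$ consist of the channel symbols of the episode before the window. By Lemma 5 and Markov's inequality, with probability at least $1-1/N$ the value $y$ of $Y$ satisfies
$$\max_u\Pr(U=u\mid Y=y)\le1/N .$$
The extractor's seed is independent of $(U,Y)$. Given such a $y$, the label vector is therefore within $\eta$ of $W_1$ independent draws from $p'$.

Given $y$, the vector of $W_1$ reproductions lies in a fixed codebook of at most $M^W$ words. For i.i.d. letters with law $p$, such a codebook has distortion at least $D_p(RW/W_1)$ per letter, by the converse to the source coding theorem [16]. Coupling $p$ with $p'$ coordinatewise changes this bound by at most $\eta$. The expected distortion per extractor-labeled sample is thus at least
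$$D_p(RW/W_1)-2\eta-1/N .$$
As $N\to\infty$, $W/W_1\to1$, and $D_p$ is continuous at $R>0$. By (8), $J^*\ge D_p(R)-\epsilon$ for large $N$. Membership in PSPACE follows from Theorem 1(a). ∎

*Proof of Corollary 1.* Apply Theorem 2 with a sufficiently small error, with squared error as $\rho$, and with $p$ uniform on the grid $\{(i-\frac12)/m:1\le i\le m\}$, where $m$ is a large constant. Use the same grid for reproductions.

Identify the states with distinct rationals in $[0,1]$, each within $1/m$ of its label. Reproductions may be clipped to $[0,1]$ without loss. Moving the states, and rounding reproductions to the grid, changes every distortion by $O(1/m)$.

The law $p$ arises by rounding a uniform variable on $[0,1]$. The Shannon lower bound for that variable [16] gives $D_p(R)\ge2^{-2R}/(2\pi e)-O(1/m)$. Finally, the stationary label law is close to $p$, so the uniform quantizer has distortion as close to $2^{-2R}/12$ as desired. ∎

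### D. Proof of Theorem 3

(a) Suppose the statement fails for some $\epsilon$ and $G$. Then, apart from finitely many games, every source built from a (Y) game has a code with $G(n)$ gates per sample and $J\le1-\epsilon$.

Take $N>2/\epsilon$. By (8), there must be an episode and a preceding history for which this code reproduces, in expectation, at least a fraction $\epsilon/2$ of the scoring samples correctly.

As a certificate, take the contents of the two memories at the start of that episode, together with the circuits used during it. This has polynomial length. The verifier simulates the episode repeatedly and accepts if the average fraction of correct scoring samples is at least $\epsilon/4$.

In case (N), every certificate describes some code for an episode. By Lemma 5, its expected fraction is at most $N^{-2}$. So the problem in Proposition 1 is in MA, and PSPACE = MA.

(b) Let $k=C\ge4$ be a large power of $M$. We keep the parameters of Section V-A and use a simpler round. The register is a pair $(c,\beta)\in\{1,\dots,C\}\times\mathbb Z_M$. Under $\mu_0$, $c$ is uniform and $\beta=0$. Stage $i\le C$ is public, outputs a uniform $\beta_i\in\mathbb Z_M$, and writes it in the register if $c=i$.

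The test stage is as before, except that $\xi(h)=(c,\beta)$, the dummy variable has $C$ values, and $L=C/\delta$. A decoder that remembers $\beta_1,\dots,\beta_C$ needs only $\omega$ and $c$, or $\omega$ and the dummy variable. Hence $J^*\le1/N$.

Now fix a code whose decoder has $S$ states, where $SE^2\le\frac12\exp(C/8)$. Let $Y$, $Y^\circ$ and $Y'$ be the decoder's states before a round, before its test, and after its test. We claim that (4) holds for $(Y,Y')$.

As in Proposition 2, the test stage carries
$$V^\circ(\nu)=(1-\delta)|\nu|^2+\delta C\sum_{c,\beta}\nu(c,\beta)^2$$
to the trivial potential with error $0$.

For each value $y$ of $Y^\circ$ and each key $\kappa$, choose a vector $b\in\mathbb Z_M^C$ whose entry $b_c$ maximizes $w_y(\kappa,(c,\cdot))$. Let $\mathcal G$ be the set of these vectors, so that $|\mathcal G|\le SE^2$. With $\nu(c)=\sum_\beta\nu(c,\beta)$, define the potential
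$$V_{k+1}(\nu)=\max_{b\in\mathcal G}\Big[(1-\delta)|\nu|^2+\frac{\delta C}2\sum_c\big(\nu(c)^2+\nu(c,b_c)^2\big)\Big].$$
When $b_c$ is a maximizer,
$$\sum_\beta\nu(c,\beta)^2\le\nu(c)\nu(c,b_c)\le\tfrac12\big(\nu(c)^2+\nu(c,b_c)^2\big).$$
Consequently $\Psi_{V^\circ}(Y^\circ)\le\Psi_{V_{k+1}}(Y^\circ)$.

Each form in $V_{k+1}$ is positive semidefinite, so $\|\cdot\|_{V_{k+1}}$ is subadditive. Replacing a random variable by a function of it therefore cannot increase $\Psi_{V_{k+1}}$. The same is true of $\Phi$. Now $Y^\circ$ is a function of $Y$ and the intervening channel symbols, and $Y'$ is a function of $Y^\circ$ and the symbols of the test. Define $V_k,\dots,V_1$ by Lemma 3. Lemma 2 then yields (5) again, this time with
$$V_1(\mu_0)=1-\frac\delta{2C}\,\mathbf E\min_{b\in\mathcal G}\#\{c:\beta_c\ne b_c\},$$
where $\beta_1,\dots,\beta_C$ are independent and uniform.

For each $b$, Hoeffding's inequality bounds the probability of at most $C/4$ disagreements by $\exp(-C/8)$. By the union bound, the expected minimum is at least $C/8$. So $V_1(\mu_0)\le1-\delta/16\le1-2g$, which proves the claim.

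Apply Lemma 5 with $Y_j$ the decoder's state after round $j$. Every later reproduction is a function of $Y_r$ and the later channel symbols. By (8), $J\ge1-2/N$.

Finally, $N\le2C$ for large $C$, and $E$ is polynomial in $C$. So the condition on $S$ holds whenever $S\le2^{\sqrt N}$ and $C$ is large. By (6), the theorem follows with $\alpha=1/(2A)$. ∎

## VI. Conclusion

Approximating the optimal zero-delay distortion of a Markov source is PSPACE-complete, although the source is uncontrolled and the encoder observes it perfectly. Under standard complexity assumptions, no design method can be both efficient and near-optimal for all sources. Polynomial guarantees for methods such as those of [6] and [7] must use further properties of the source.

Our results are worst-case statements, and the polynomials in the reductions are large. The hard sources have long memory and use the rate constraint exactly. We make no claim about rapidly mixing or Gauss–Markov sources, or about a designer who is allowed a higher rate than the optimal code. Determining how much extra rate makes near-optimal design efficient is a natural next question.

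## Appendix: Approximation in Polynomial Space

The case $M=1$ is immediate, and we may assume $2\le M\le n$. Let $\Lambda_T(x)$ be the least expected total distortion in coding $X_1,\dots,X_T$ when both ends know that $X_0=x$. Put
$$j_T=\frac1T\sum_x\zeta(x)\Lambda_T(x).$$
Convergence at rate $O(1/T)$ was proved in [2], with a constant that depends on the transition probabilities. We need a constant that is polynomial in the input length.

**Lemma 6.** For every law of $X_0$, we have $j_T\le J^*\le j_T+n/T$.

*Proof.* Given $X_0,\dots,X_{iT}$, any code incurs expected distortion at least $\Lambda_T(X_{iT})$ on the next $T$ samples. The law of $X_{iT}$ tends to $\zeta$, which gives the lower bound.

For the upper bound, first let both ends share independent uniform guesses $X'_t\in\mathbb X$. The encoder reports whether $X_t=X'_t$ until this occurs. Both ends then know the state and run an optimal code for the next $T$ samples. After that, the search resumes.

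The indicators of $X_t=X_t'$ are i.i.d. with mean $1/n$ and are independent of the source. So a search lasts $n$ samples on average, and the times at which searches end are independent of the source. The law of the state at those times tends to $\zeta$. The long-run expected distortion is therefore at most
$$\frac{n+Tj_T}{n+T}\le j_T+\frac nT .$$

The source, the guesses and the internal state of this code form a finite Markov chain, so the average distortion converges almost surely. By Fubini's theorem and bounded convergence, some fixed sequence of guesses achieves the same bound. ∎

*Proof of Theorem 1(a).* By the Walrand–Varaiya theorem [4] (see [2, Proposition 1]), $\Lambda_T(x)=H_T(P(x,\cdot))$, where $H_0=0$ and
$$H_l(\nu)=\min_{A_1,\dots,A_M}\sum_{i=1}^M\Big[\min_{\hat x}\sum_{x\in A_i}\nu(x)d(x,\hat x)+H_{l-1}\big((\nu\mathbf 1_{A_i})P\big)\Big].$$
The minimum is over partitions of $\mathbb X$, with empty cells allowed.

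With horizon $nT$, all numbers in this recursion have polynomially many bits, and a depth-first evaluation uses polynomial space. The law $\zeta$ is found by linear algebra. By Lemma 6, $j_{nT}$ is within $1/T$ of $J^*$. ∎
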